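# Error estimates for a surface finite element method for anisotropic flows of surface clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove error estimates for a linear, fully discrete finite element method for clusters of hypersurfaces that meet in triple junctions and move by anisotropic surface diffusion or anisotropic mean curvature flow. The anisotropic mean curvature is an independent unknown. It is advanced by a weak evolution equation that contains Herring's force balance as a natural condition. For smooth solutions whose junctions satisfy a pointwise stability condition, the position converges in $H^1$ with the optimal order $h^k+\tau$, for elements of degree $k\ge2$ in $\mathbb R^3$ and $k\ge1$ in the plane. The stability condition always holds for isotropic energies and for planar networks.

## 1 Introduction

This paper concerns the parametric finite element approximation of surface clusters, such as double bubbles, in which three surfaces meet along moving junctions. We treat anisotropic surface diffusion and anisotropic mean curvature flow together, and prove optimal-order $H^1$ error bounds for as long as the cluster stays smooth.

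The method builds on the idea used by Deckelnick, Garcke and Kovács [DGK] for anisotropic mean curvature flow of closed surfaces. The curvature is not computed from the discrete surface. It is advanced by its own evolution equation, and the error is estimated by testing with its time derivative. This idea goes back to Huisken [Hu] in analysis and to Kovács, Li and Lubich [KLL1] in numerical analysis.

A cluster $\Gamma=(\Gamma^1,\dots,\Gamma^I)$ in $\mathbb R^{d+1}$ carries the energy
$$\mathcal E(\Gamma)=\sum_i\int_{\Gamma^i}\gamma_i(\nu).$$
With the anisotropic mean curvature $\varkappa=\nabla_\Gamma\cdot\gamma'(\nu)$, the normal velocity $V$ and a mobility $m$, the two classical gradient flows of $\mathcal E$ are
$$V=\nabla_\Gamma\cdot\big(m(\nu)\nabla_\Gamma\varkappa\big)\qquad\text{and}\qquad V=-m(\nu)\varkappa .$$
At the junctions the forces balance according to Herring's condition, see [HC]. These laws model interface diffusion and grain growth in polycrystals.

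For isotropic energies, local existence is known for planar networks [BR, GN] and for surface clusters [DeGK, GG]. Anisotropic curvature flow of planar networks is studied in [KNP].

The system of [DGK] does not carry over directly to clusters. Herring's condition is a nonlinear constraint on the three normals, and a purely normal velocity would freeze the junction. We therefore write the evolution equation for $\varkappa$ in a divergence form that contains no derivative of $\nu$ and has Herring's condition built in. We test it on a space of velocities that lets the junction move.

**Main result.** Let the exact solution be smooth and satisfy condition (S) of Section 3.3. For elements of degree $k>d/2$, small $h$ and $\tau\le c_0h^{d/2}$,
$$\max_n\Big(\|X_h^n-X(t_n)\|_{H^1}+\|\varkappa_h^n-\varkappa(t_n)\|_{H^r}\Big)\le C(h^k+\tau).$$
Here $X$ parametrizes the cluster, $r=1$ for surface diffusion, and $r=0$ for mean curvature flow. Theorem 5.1 gives the precise statement.

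Clusters have long been computed with the Surface Evolver [Br], with the method of Barrett, Garcke and Nürnberg [BGN], and with its structure-preserving variant [BGNZ]. These works contain no error estimates. The closest convergence result is due to Pozzi and Stinner [PS]. It concerns a semi-discretization of isotropic curvature flow of a planar triod, in which the flow and the angle condition are perturbed by a parameter, and its constants blow up as the perturbation is removed.

For a single closed surface, error estimates are available for mean curvature flow [KLL1, DS, HLT, Li, LT], its anisotropic version [DGK], and isotropic surface diffusion [KLL2]. Fixed boundaries are treated in [IMP]. We know of no published error estimate for surface diffusion of surface clusters, even in the isotropic case, or for an anisotropic flow of a cluster.

Several tools have precedents. Dziuk [Dz] differentiated a weak curvature identity in time to prove stability of a scheme for Willmore flow. Our velocity space is modelled on the parametrizations in [DeGK, GG], and tangential velocities defined by elliptic problems appear in [HL]. The Fourier test for coercivity is classical [Ag].

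Section 2 collects notation, and Section 3 derives the coupled system. Section 4 introduces the finite elements, and Section 5 states the scheme and the main theorem. The proof is given in Section 6, and Section 7 discusses its scope. A coercivity lemma is proved in the appendix.

## 2 Preliminaries

### 2.1 Basic surface calculus

Let $\Gamma\subset\mathbb R^{d+1}$ be a compact hypersurface with unit normal $\nu$ and outer conormal $\mu$. We write $\nabla_\Gamma u=(D_1u,\dots,D_{d+1}u)^T$ and, for vector fields, $(\nabla_\Gamma w)_{jl}=D_jw_l$. With $A=\nabla_\Gamma\nu$ and $H=\operatorname{tr}A$,
$$\int_\Gamma D_ju=\int_\Gamma uH\nu_j+\int_{\partial\Gamma}u\mu_j. \tag{2.1}$$
The commutators $D_jD_l-D_lD_j$ are first-order operators, see [DGK, Appendix A].

Let $G=\nabla_\Gamma v$ and $K=\nabla_\Gamma\eta$. The normal of $(\mathrm{id}+v)(\Gamma)$, multiplied by the ratio of the area elements, is $\det(I+G)(I+G)^{-1}\nu$. Its first and second derivatives at $v=0$ are
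$$\begin{aligned}
n_1[v]&=(\operatorname{tr}G)\nu-G\nu,\\
n_2[v,\eta]&=\big(\operatorname{tr}G\operatorname{tr}K-\operatorname{tr}(GK)\big)\nu-(\operatorname{tr}G)K\nu-(\operatorname{tr}K)G\nu+(GK+KG)\nu .
\end{aligned}\tag{2.2}$$

### 2.2 Anisotropy functions

Each $\gamma_i$ is smooth and positive on $\mathbb R^{d+1}\setminus\{0\}$ and positively one-homogeneous. Hence $\gamma_i'(p)\cdot p=\gamma_i(p)$ and $\gamma_i''(p)p=0$. We assume that $\gamma_i''(p)$ is positive definite on $p^\perp$. The mobilities $m_i$ are smooth and positive on the unit sphere. We write $\xi=\gamma'(\nu)$ for the Cahn–Hoffman vector and $\varkappa=\nabla_\Gamma\cdot\xi$.

### 2.3 Evolving clusters

A *cluster* consists of finitely many compact, connected, oriented, smoothly embedded hypersurfaces $\Gamma^i$, called *sheets*. The union $\Sigma$ of their boundaries is a closed $(d-1)$-manifold. Each component of $\Sigma$, called a *junction*, is a boundary component of exactly three sheets. At each junction we number these sheets $1,2,3$, and we assume that no two of them are tangent there.

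Let $Q$ be the orthogonal projection onto $T\Sigma$, and let $J=\nu^1\otimes\mu^1-\mu^1\otimes\nu^1$ be the quarter turn in the normal plane of $\Sigma$. There are signs $o_i=\pm1$, constant on each junction, such that
$$J=o_i(\nu^i\otimes\mu^i-\mu^i\otimes\nu^i),\qquad i=1,2,3. \tag{2.3}$$

Functions, derivatives and Sobolev spaces on a cluster are understood sheet by sheet, and $\int_\Gamma=\sum_i\int_{\Gamma^i}$. We usually omit the sheet index. The initial cluster is $\Gamma^0$, with junction set $\Sigma^0$. The norms of $L^2(\Gamma^0)$ and $H^1(\Gamma^0)$ are $\|\cdot\|_0$ and $\|\cdot\|_1$, and
$$\mathbb X=\{\eta\in H^1(\Gamma^0)^{d+1}:\ \eta^1=\eta^2=\eta^3\text{ on }\Sigma^0\}.$$
A family of clusters is *smooth* if $\Gamma(t)=Z(\Gamma^0,t)$, where $Z$ is smooth on each sheet times $[0,T]$, $Z(\cdot,t)\in\mathbb X$ embeds each sheet, and $Z(\cdot,0)=\mathrm{id}$. Its normal velocity is $V=\partial_tZ\cdot\nu$.

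For a piecewise smooth immersion $Y\in\mathbb X$ we put $\Gamma[Y]=Y(\Gamma^0)$ and identify functions on $\Gamma[Y]$ with their pull-backs to $\Gamma^0$. We denote by $\mathbf n[Y]$ the unit normal $\nu[Y]$ multiplied by the ratio of the area elements. Every integral over $\Gamma[Y]$ below is then an integral over $\Gamma^0$ whose coefficients are smooth functions of the point and of $\nabla Y:=\nabla_{\Gamma^0}Y$.

## 3 Anisotropic flows of surface clusters

### 3.1 Evolution laws

Both flows are subject to Herring's condition
$$\sum_{i=1}^3\big(\gamma_i(\nu^i)\mu^i-(\xi^i\cdot\mu^i)\nu^i\big)=0\quad\text{on }\Sigma(t). \tag{3.1}$$
By (2.3), this says that $\Xi:=\sum_io_i\xi^i$ satisfies $J\Xi=0$, that is, $\Xi$ is tangent to $\Sigma$.

*Anisotropic mean curvature flow* ($r=0$) is the law
$$V=-m(\nu)\varkappa. \tag{3.2}$$
*Anisotropic surface diffusion* ($r=1$) is the law
$$\begin{gathered}V=\nabla_\Gamma\cdot(m(\nu)\nabla_\Gamma\varkappa),\\ \sum_io_i\varkappa^i=0\quad\text{and}\quad o_im_i(\nu^i)\partial_{\mu^i}\varkappa^i\ \text{ is independent of }i\quad\text{on }\Sigma(t).\end{gathered} \tag{3.3}$$
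The two junction conditions express continuity of the chemical potential and balance of fluxes [GN, BGN]. We set
$$\begin{aligned}
r=0:&\quad \mathbb W=L^2(\Gamma^0), & a(Y;u,\psi)&=\int_{\Gamma[Y]}m(\nu)u\psi,\\
r=1:&\quad \mathbb W=\Big\{\psi\in H^1(\Gamma^0):\sum_io_i\psi^i=0\text{ on }\Sigma^0\Big\}, & a(Y;u,\psi)&=\int_{\Gamma[Y]}m(\nu)\nabla_\Gamma u\cdot\nabla_\Gamma\psi.
\end{aligned}$$

### 3.2 Evolution equation for the anisotropic mean curvature

With (2.2) evaluated on $\Gamma[Y]$, define
$$b(Y,\varkappa;v,\eta)=\int_{\Gamma[Y]}\gamma''(\nu)n_1[v]\cdot n_1[\eta]+\gamma'(\nu)\cdot n_2[v,\eta]-\varkappa\,n_1[v]\cdot\eta .$$
This form involves only first derivatives of $Y$, $v$ and $\eta$.

**Lemma 3.1.** *Let $X(\cdot,t)\in\mathbb X$ be any smooth parametrization of a solution of (3.1) with (3.2) or (3.3), and let $v=\partial_tX$. Then $\varkappa\in\mathbb W$, and*
$$\int_{\Gamma^0}\partial_t\varkappa\;\mathbf n[X]\cdot\eta=b(X,\varkappa;v,\eta)\qquad\forall\eta\in\mathbb X, \tag{3.4}$$
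$$\int_{\Gamma^0}\psi\,\mathbf n[X]\cdot v+a(X;\varkappa,\psi)=0\qquad\forall\psi\in\mathbb W. \tag{3.5}$$

*Proof.* Equation (3.5) is the weak form of (3.2) or (3.3).

By homogeneity, $\mathcal E(\Gamma[Y])=\int_{\Gamma^0}\gamma(\mathbf n[Y])=:\mathcal E(Y)$. Hence
$$\mathcal E'(X)\eta=\int_{\Gamma[X]}\xi\cdot n_1[\eta]=\int_{\Gamma[X]}F:\nabla_\Gamma\eta,\qquad F=\gamma(\nu)P-P\xi\otimes\nu,$$
where $P=I-\nu\otimes\nu$. The columns of $F$ are tangential, and
$$\sum_jD_jF_{jl}=(A\xi)_l-\gamma H\nu_l-(\varkappa-\gamma H)\nu_l-(A\xi)_l=-\varkappa\nu_l .$$
We integrate by parts. The boundary terms cancel by (3.1), because $\eta$ is single-valued on $\Sigma$. Therefore
$$\mathcal E'(X)\eta=\int_{\Gamma^0}\varkappa\,\mathbf n[X]\cdot\eta .$$
Differentiating in time with $\eta$ fixed gives (3.4). ∎

For $v=V\nu$ and test functions supported away from $\Sigma$, equation (3.4) is the weak form of the identity
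$$\partial^\bullet\varkappa=-\nabla_\Gamma\cdot(\gamma''(\nu)\nabla_\Gamma V)-|A|^2_{\gamma''}V$$
from [DGK]. The remaining test functions encode the time derivative of Herring's condition.

### 3.3 A stability condition at the junctions

For $\zeta\in T_x\Sigma$ put
$$\rho_i(\zeta)=\big[(\mu^i\cdot\gamma_i''\mu^i)(\zeta\cdot\gamma_i''\zeta)-(\mu^i\cdot\gamma_i''\zeta)^2\big]^{1/2},\qquad\gamma_i''=\gamma_i''(\nu^i).$$
We require, for all $t\in[0,T]$, $x\in\Sigma(t)$ and $0\ne\zeta\in T_x\Sigma(t)$,
$$(\Xi\cdot\zeta)^2<\sum_{i<j}\rho_i(\zeta)\rho_j(\zeta)\big(1-(\nu^i\cdot\nu^j)^2\big). \tag{S}$$
The right-hand side is always positive.

**Example 3.2.** (a) For planar networks ($d=1$) the condition is void.

(b) Let $\gamma_i(p)=\sigma_i\sqrt{p\cdot Bp}$ with a common symmetric positive definite matrix $B$. This includes all isotropic energies. Then $B^{-1}\Xi$ is normal to $\Sigma$, while $\Xi$ is tangent. Hence $\Xi\cdot B^{-1}\Xi=0$, so $\Xi=0$ and (S) holds.

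(c) For $d=2$, the number $\rho_i^2$ at a unit vector $\zeta$ is the determinant of $\gamma_i''$ on the tangent plane. So (S) is one scalar inequality at each point. It is an open condition.

**Lemma 3.3.** *Let $X$ be as in Lemma 3.1, and assume (S). There are $c,C>0$ such that, for all $t\in[0,T]$ and $\eta\in\mathbb X$,*
$$b(X,\varkappa;\eta,\eta)\ge c\|\eta\cdot\nu\|_1^2-C\|\eta\|_0\|\eta\|_1 .$$

The proof is given in the appendix.

### 3.4 Weak formulation of the coupled system

It remains to fix the tangential motion. For a length $\ell>0$ let
$$s(Y;u,\varphi)=\int_{\Gamma[Y]}u\cdot\varphi+\ell^2\,\nabla_\Gamma u:\nabla_\Gamma\varphi .$$
On each sheet of $\Gamma(t)$ we define a smoothed normal $N$ by
$$N-\ell^2\Delta_\Gamma N=\nu,\qquad\partial_\mu N=0\ \text{ on the boundary}.$$
We call $\ell$ *admissible* if, for all $t\in[0,T]$, we have $N\cdot\nu>0$ on $\Gamma(t)$ and the matrix $(N^j\cdot\nu^l)_{j,l=1,2}$ is invertible on $\Sigma(t)$. We look for a velocity of the form
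$$\begin{gathered}v=z+fN,\qquad z-\ell^2\Delta_\Gamma z=0,\\ f=0\quad\text{and}\quad z=\alpha_1N^1+\alpha_2N^2\quad\text{on }\Sigma(t),\end{gathered} \tag{3.6}$$
with scalar functions $f,\alpha_1,\alpha_2$.

**Lemma 3.4.** *For a smooth family of clusters, every sufficiently small $\ell$ is admissible. For admissible $\ell$, the family has a smooth parametrization $X$ with $X(\cdot,0)=\mathrm{id}$ whose velocity has the form (3.6), with smooth $z,f,\alpha_1,\alpha_2$.*

*Proof.* By the maximum principle, the solution operator of the Neumann problem is a contraction in the maximum norm. It changes a smooth function $u$ with $\partial_\mu u=0$ by at most $\ell^2\|\Delta_\Gamma u\|_{L^\infty}$. The components of $\nu$ can be approximated by such functions, uniformly in space and time. Hence $N\to\nu$ uniformly as $\ell\to0$. The first claim follows, since $\nu^1$ and $\nu^2$ are linearly independent.

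Now determine $w=\alpha_1N^1+\alpha_2N^2$ on $\Sigma(t)$ by $w\cdot\nu^l=V^l$ for $l=1,2$. Then $w-\partial_tZ$ is tangent to $\Sigma(t)$, so also $w\cdot\nu^3=V^3$. Let $z$ solve the equation in (3.6) with boundary values $w$. Put $f=(V-z\cdot\nu)/(N\cdot\nu)$, which vanishes on $\Sigma(t)$. All these fields are smooth by elliptic regularity.

The field $z+fN-\partial_tZ$ is tangent to each sheet. On $\Sigma(t)$ it is single-valued and tangent to $\Sigma(t)$. Its pull-back under $Z$ therefore generates diffeomorphisms $\Psi_t$ of the sheets of $\Gamma^0$ that agree on $\Sigma^0$. Take $X(\cdot,t)=Z(\Psi_t(\cdot),t)$. ∎

From now on, $X$ denotes this parametrization. The coupled system consists of $\partial_tX=v$ and (3.4)–(3.6). The length $\ell$ affects only the parametrization. The flow and the junction conditions are not perturbed.

## 4 Evolving surface finite element discretization

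### 4.1 Evolving surface finite elements

We triangulate $\Gamma^0$ by curved simplices $F_E(\widehat E)$, where $\widehat E$ is the reference simplex. Each element lies in one sheet, and $\Sigma^0$ is a union of faces. The element maps satisfy
$$\|D^jF_E\|_{L^\infty}\le Ch^j\quad(1\le j\le k+1),\qquad |DF_E\,y|\ge ch|y| .$$
The triangulation is conforming, also across junctions, and the transition maps on common faces are affine. Uniform refinement of a smooth triangulation produces such meshes.

Let $S_h$ be the space of functions that are continuous on each sheet and whose pull-backs to $\widehat E$ are polynomials of degree $k$. We set
$$S_h^0=\{\varphi\in S_h:\varphi=0\text{ on }\Sigma^0\},\qquad\mathbb X_h=S_h^{d+1}\cap\mathbb X,\qquad\mathbb W_h=S_h\cap\mathbb W .$$
For $Y\in\mathbb X_h$, the cluster $\Gamma[Y]$ is isoparametric. All integrals over it are computed from nodal values alone, and the maps $F_E$ serve only to place the initial nodes.

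### 4.2 Interpolation and extension

Nodal interpolation $I_h$ preserves the junction constraints of $\mathbb X$ and $\mathbb W$. For smooth $u$ and $\varphi\in S_h$ we have the standard bounds
$$\|u-I_hu\|_{W^{1,\infty}}\le Ch^k\|u\|_{W^{k+1,\infty}},\qquad\|\varphi\|_{W^{p,\infty}}\le Ch^{-d/2}\|\varphi\|_p\quad(p=0,1). \tag{4.1}$$
For Lipschitz $g$ and $p=0,1$,
$$\|I_h(g\varphi)-g\varphi\|_p\le Ch^{1-p}\|g\|_{W^{1,\infty}}\|\varphi\|_0,\qquad\|I_h(g\varphi)\|_p\le C\|g\|_{W^{1,\infty}}\|\varphi\|_p . \tag{4.2}$$
To see this, subtract from $g$ one of its values on each element and use inverse estimates. The $L^2$ bounds hold on $\Sigma^0$ as well.

Finally, there is a linear operator $\mathcal L$ that extends single-valued finite element data $g$ on $\Sigma^0$ to $\mathcal Lg\in\mathbb X_h$, with
$$\|\mathcal Lg\|_1\le C\|g\|_{H^{1/2}(\Sigma^0)} . \tag{4.3}$$
On each sheet it is a bounded right inverse of the trace, followed by the Scott–Zhang projection [SZ]. That projection is $H^1$-stable and preserves finite element boundary values. For $d=1$, the norm on the right of (4.3) is the Euclidean norm.

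## 5 Discretization and main result

Let $t_n=n\tau$, $X_h^0=I_h\mathrm{id}$ and $\varkappa_h^0=I_h\varkappa(0)$. Given $X_h^n\in\mathbb X_h$ and $\varkappa_h^n\in\mathbb W_h$, write $\mathbf n_h^n=\mathbf n[X_h^n]$ and
$$a_h^n=a(X_h^n;\cdot,\cdot),\qquad b_h^n=b(X_h^n,\varkappa_h^n;\cdot,\cdot),\qquad s_h^n=s(X_h^n;\cdot,\cdot).$$
One time step has three parts.

1. Compute $N_h^n\in S_h^{d+1}$ from
$$s_h^n(N_h^n,\varphi)=\int_{\Gamma^0}\mathbf n_h^n\cdot\varphi\qquad\forall\varphi\in S_h^{d+1}. \tag{5.1}$$

2. Let $\mathbb V_h^n\subset\mathbb X_h$ be the space of all functions $z+I_h(fN_h^n)$ with $f\in S_h^0$ and $z\in\mathbb X_h$, where
$$\begin{gathered}s_h^n(z,\varphi)=0\quad\forall\varphi\in(S_h^0)^{d+1},\\ z\in\operatorname{span}\{N_h^{n,1},N_h^{n,2}\}\ \text{ at every junction node}.\end{gathered} \tag{5.2}$$
Find $v_h^n\in\mathbb V_h^n$ and $\varkappa_h^{n+1}\in\mathbb W_h$ such that
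$$\int_{\Gamma^0}\frac{\varkappa_h^{n+1}-\varkappa_h^n}{\tau}\,\mathbf n_h^n\cdot\eta=b_h^n(v_h^n,\eta)\qquad\forall\eta\in\mathbb V_h^n, \tag{5.3}$$
$$\int_{\Gamma^0}\psi\,\mathbf n_h^n\cdot v_h^n+a_h^n(\varkappa_h^{n+1},\psi)=0\qquad\forall\psi\in\mathbb W_h. \tag{5.4}$$

3. Set $X_h^{n+1}=X_h^n+\tau v_h^n$.

All systems are linear. They are sparse if the first condition in (5.2) is imposed by Lagrange multipliers. The discrete sheets remain attached to each other exactly.

**Theorem 5.1.** *Let $d\ge1$ and $k>d/2$. Let $(\Gamma(t))_{t\in[0,T]}$ be a smooth family of clusters that satisfies (3.1) and (S) and evolves by (3.2) ($r=0$) or by (3.3) ($r=1$). Let $\ell$ be admissible, and let $X$ be the parametrization of Lemma 3.4.*

*Then there are $h_0,c_0>0$ such that, for $h\le h_0$ and $\tau\le c_0h^{d/2}$, the scheme has a unique solution up to time $T$, and*
$$\begin{aligned}
\max_{t_n\le T}\Big(\|X_h^n-X(t_n)\|_1+\|\nu[X_h^n]-\nu(t_n)\|_0\Big)&\le C(h^k+\tau),\\
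\max_{t_n\le T}\|\varkappa_h^n-\varkappa(t_n)\|_r&\le C(h^k+\tau),\\
\Big(\tau\sum_{t_{n+1}\le T}\|v_h^n-v(t_n)\|_1^2\Big)^{1/2}&\le C(h^k+\tau).
\end{aligned}$$
*The constants depend on the exact solution, $\ell$, $T$, $k$ and the mesh constants, but not on $h$ and $\tau$.*

For surfaces in $\mathbb R^3$ the hypotheses read $k\ge2$ and $\tau\le c_0h$. By the trace theorem, the junctions converge in $H^{1/2}(\Sigma^0)$ at the same rate.

## 6 Error analysis

### 6.1 Setting

Put $\delta=h^k+\tau$ and
$$e_x^j=X_h^j-I_hX(t_j),\qquad e^j=\varkappa_h^j-I_h\varkappa(t_j),\qquad\lambda_j=\delta+\|e_x^j\|_1,\qquad\kappa_j=\|e^j\|_r .$$
Note that $e_x^0=0$ and $e^0=0$. We argue by induction. Let $t_{n+1}\le T$, and assume that $X_h^j$ and $\varkappa_h^j$ exist and satisfy
$$\lambda_j+\kappa_j\le\varepsilon_0h^{d/2}\qquad(0\le j\le n). \tag{6.1}$$
The number $\varepsilon_0\le1$ will be taken sufficiently small. The constants $c$ and $C$ do not depend on $h,\tau,n$ or $\varepsilon_0$. By (4.1),
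$$\|X_h^j-X(t_j)\|_{W^{1,\infty}}+\|\varkappa_h^j-\varkappa(t_j)\|_{L^\infty}\le C\varepsilon_0 . \tag{6.2}$$
So $X_h^j$ is an immersion, the discrete forms are uniformly bounded, and $s_h^j$ is uniformly coercive on $H^1$.

We compare $v_h^j$ with
$$v_*^j=z_*^j+I_h\big(f(t_j)N_h^j\big)\in\mathbb V_h^j .$$
Here $z_*^j$ satisfies (5.2) at level $j$ with junction values $\alpha_1(t_j)N_h^{j,1}+\alpha_2(t_j)N_h^{j,2}$, and $f,\alpha_1,\alpha_2$ are the exact functions from (3.6). Whenever $v_h^j$ exists, we put
$$e_v^j=v_h^j-v_*^j\in\mathbb V_h^j,\qquad\Lambda_j=\lambda_j+\|e_v^j\|_1 .$$

### 6.2 Consistency bounds

We say that a sequence $F_h^j$ *tracks* a smooth function $F$ in $\|\cdot\|_p$ if $\theta^j=F_h^j-F(t_j)$ satisfies
$$\text{(T1)}\quad\|\theta^j\|_p\le C\lambda_j\quad(j\le n),\qquad\qquad\text{(T2)}\quad\|\theta^{j+1}-\theta^j\|_p\le C\tau\Lambda_j\quad(j<n).$$

**Lemma 6.1.** *The sequences $X_h$, $N_h$ and $v_*$ track $X$, $N$ and $v$ in $\|\cdot\|_1$. For smooth $g$, the sequence $I_h(gN_h)$ tracks $gN$ in $\|\cdot\|_1$. Moreover, for every $j\le n$ for which $v_h^j$ exists,*
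$$\begin{gathered}\|v_h^j-v(t_j)\|_1\le C\Lambda_j,\qquad\|e_x^{j+1}-e_x^j\|_1\le C\tau\Lambda_j,\\ \|X_h^{j+1}-X_h^j\|_{W^{1,\infty}}\le C\tau(1+h^{-d/2}\Lambda_j).\end{gathered} \tag{6.3}$$

*Proof.* We use three rules. In each of them, the conclusion (T1) needs only (T1) for the inputs.

*Rule 1 (composition).* Let $F_h$ track $F$ in $\|\cdot\|_0$, with $\|\theta^j\|_{L^\infty}\le C\varepsilon_0$, and let $\Phi$ be smooth near the graph of $F$. Then $\Phi(F_h)$ tracks $\Phi(F)$ in $\|\cdot\|_0$.

Indeed, $\Psi(t,\theta)=\Phi(F(t)+\theta)-\Phi(F(t))$ is smooth and vanishes at $\theta=0$. Hence, pointwise,
$$|\Psi(t_j,\theta^j)|\le C|\theta^j|,\qquad|\Psi(t_{j+1},\theta^{j+1})-\Psi(t_j,\theta^j)|\le C|\theta^{j+1}-\theta^j|+C\tau|\theta^j| .$$
If a finite element sequence satisfies (T1) in $\|\cdot\|_1$, then (4.1) and (6.1) give $\|\theta^j\|_{W^{1,\infty}}\le C\varepsilon_0$. So the rule applies to its values and its gradients.

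*Rule 2 (interpolation).* If $F_h^j\in S_h$ tracks $F$ in $\|\cdot\|_1$ and $g$ is smooth, then $I_h(gF_h)$ tracks $gF$ in $\|\cdot\|_1$.

To see this, write the difference as $I_h\big(g(F_h-I_hF)\big)+\big(I_h(gF)-gF\big)$. Then apply (4.2) and (4.1) to the two terms and to their increments in time.

*Rule 3 (elliptic problems).* Let $\mathbb U_h$ be $S_h^{d+1}$ or $(S_h^0)^{d+1}$. Suppose that a smooth $u$ and discrete $u_h^j$ satisfy
$$s(X;u,\varphi)=\int_{\Gamma^0}\Phi(\nabla X)\cdot\varphi,\qquad s_h^j(u_h^j,\varphi)=\int_{\Gamma^0}\Phi(\nabla X_h^j)\cdot\varphi\qquad\forall\varphi\in\mathbb U_h .$$
Suppose also that $\chi^j\in S_h^{d+1}$ tracks $u$ in $\|\cdot\|_1$, and that $y^j=u_h^j-\chi^j\in\mathbb U_h$. Then $u_h$ tracks $u$ in $\|\cdot\|_1$.

Indeed, subtracting the two equations gives
$$s_h^j(y^j,\varphi)=\int_{\Gamma^0}\omega^j\cdot(\varphi,\nabla\varphi),$$
where $\omega^j$ is the difference between a smooth function of $(\nabla X_h^j,\chi^j,\nabla\chi^j)$ and its exact value. Rule 1 and coercivity give $\|y^j\|_1\le C\lambda_j$. Furthermore,
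$$s_h^{j+1}(y^{j+1}-y^j,\varphi)=\int_{\Gamma^0}(\omega^{j+1}-\omega^j)\cdot(\varphi,\nabla\varphi)-(s_h^{j+1}-s_h^j)(y^j,\varphi).$$
By Rule 1, the last bound in (6.3), and (6.1), the right-hand side is at most
$$C\tau\big(\Lambda_j+(1+h^{-d/2}\Lambda_j)\lambda_j\big)\|\varphi\|_1\le C\tau\Lambda_j\|\varphi\|_1 .$$
This proves the rule.

We now apply the rules. For $N_h$ we use Rule 3 with $\Phi=\mathbf n$ and $\chi^j=I_hN(t_j)$. Rule 2 then treats $I_h(gN_h)$. For $z_*$ we use Rule 3 with $\Phi=0$ and
$$\chi^j=I_hz(t_j)+\mathcal L\Big(\sum_{l=1}^2I_h\big(\alpha_l(t_j)\,(N_h^j-I_hN(t_j))^l\big)\Big|_{\Sigma^0}\Big).$$
At each junction, $\alpha_l$ is extended smoothly into sheet $l$. The sequence $\chi^j$ tracks $z$ by Rule 2, the trace theorem and (4.3).

Since $X_h$ satisfies (T1), a first pass through this argument gives (T1) for all the sequences. In particular $\|v_*^j-v(t_j)\|_1\le C\lambda_j$, which is the first bound in (6.3). The other two bounds, and (T2) for $X_h$, follow from $X_h^{j+1}-X_h^j=\tau v_h^j$, Taylor's formula and (4.1). A second pass now gives (T2) for all the sequences. ∎

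Define the defects
$$\begin{aligned}
R_1^j(\eta)&=b_h^j(v_*^j,\eta)-\int_{\Gamma^0}\frac{I_h\varkappa(t_{j+1})-I_h\varkappa(t_j)}{\tau}\,\mathbf n_h^j\cdot\eta,\\
R_2^j(\psi)&=-\int_{\Gamma^0}\psi\,\mathbf n_h^j\cdot v_*^j-a_h^j(I_h\varkappa(t_{j+1}),\psi).
\end{aligned}$$

**Lemma 6.2.** *For $\eta\in\mathbb X_h$ and $\psi\in\mathbb W_h$,*
$$|R_1^j(\eta)|\le C(\lambda_j+\kappa_j)\|\eta\|_1,\qquad|R_2^j(\psi)|\le C\lambda_j\|\psi\|_r\qquad(j\le n),$$
$$|(R_2^{j+1}-R_2^j)(\psi)|\le C\tau\Lambda_j\|\psi\|_r\qquad(j<n).$$

*Proof.* Subtract (3.4) and (3.5) at time $t_j$. This is possible because these identities hold for all test functions in $\mathbb X$ and $\mathbb W$.

The coefficients of $(\eta,\nabla\eta)$ in $R_1^j$ are then differences between smooth functions of the discrete and the exact arguments. These arguments are $\nabla X_h^j$, $\varkappa_h^j$, $\nabla v_*^j$ and the difference quotient of $I_h\varkappa$. They differ from their exact values by $C\varepsilon_0$ in $L^\infty$ and by $C(\lambda_j+\kappa_j)$ in $L^2$. This proves the first bound.

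The coefficients in $R_2^j$ are differences of the same kind. Their arguments are $\nabla X_h^j$, $v_*^j$, and the values and gradient of $I_h\varkappa(t_{j+1})$. The function $I_h\varkappa(t_{j+1})-\varkappa(t_j)$ is $O(\delta)$ in $W^{1,\infty}$, and its increments are $O(\tau\delta)$. The remaining two bounds therefore follow from Lemma 6.1 and Rule 1. ∎

### 6.3 Auxiliary results

The next lemma shows that $b_h^j$ controls the whole velocity on $\mathbb V_h^j$, including its tangential part. Put
$$|\eta|_j=\sup_{0\ne\psi\in S_h^0}\|\psi\|_1^{-1}\int_{\Gamma^0}\psi\,\mathbf n_h^j\cdot\eta .$$

**Lemma 6.3.** *If $h$ and $\varepsilon_0$ are small enough, then*
$$c\|\eta\|_1^2\le b_h^j(\eta,\eta)+C|\eta|_j^2\qquad\forall\eta\in\mathbb V_h^j,\quad j\le n .$$

*Proof.* We drop the index $j$. Let $\eta=z+I_h(f_hN_h)\in\mathbb V_h$, and put $\varphi=I_h(\eta\cdot\nu)$, where $\nu$ is the exact normal at time $t_j$.

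*Step 1: the normal component controls $\eta$.* By Lemma 6.1, $\|N_h-N\|_{W^{1,\infty}}\le C\varepsilon_0$. Since $\ell$ is admissible, $N_h\cdot\nu\ge c$, and the matrix $(N_h^i\cdot\nu^l)_{i,l=1,2}$ has a uniformly Lipschitz inverse on $\Sigma^0$.

At a junction node, $\eta=z$ is a combination of $N_h^1$ and $N_h^2$ whose normal components are $\varphi^1$ and $\varphi^2$. At every node, $\eta-z$ is parallel to $N_h$. Therefore
$$z=\sum_{l=1}^2I_h(M^l\varphi^l)\ \text{ on }\Sigma^0,\qquad\eta-z=I_h\Big(\frac{N_h}{N_h\cdot\nu}(\varphi-z\cdot\nu)\Big), \tag{6.4}$$
with uniformly Lipschitz vector fields $M^l$, which we extend into sheet $l$.

The function $z$ minimizes $s_h(z,z)$ among finite element functions with its boundary values. So (4.2), (4.3) and (6.4) give
$$\|z\|_1+\|\eta\|_1\le C\|\varphi\|_1\le C(\|\eta\cdot\nu\|_1+\|\eta\|_0),\qquad\|\eta\|_0\le C(\|z\|_0+\|\varphi\|_0). \tag{6.5}$$
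By (6.2), $b_h(\eta,\eta)$ differs from $b(X,\varkappa;\eta,\eta)$ by at most $C\varepsilon_0\|\eta\|_1^2$. Lemma 3.3 and (6.5) then yield, for small $\varepsilon_0$,
$$c\|\eta\|_1^2\le b_h(\eta,\eta)+C\|\eta\|_0^2 .$$

*Step 2: removal of the $L^2$ term.* It suffices to show that, for each $\varepsilon>0$,
$$\|\eta\|_0\le\varepsilon\|\eta\|_1+C_\varepsilon|\eta|_j$$
when $h$ and $\varepsilon_0$ are small. Suppose not. Then there is a sequence along which $h\to0$, $\varepsilon_0\to0$ and $t_j\to t$, with $\|\eta\|_0=1$, $\|\eta\|_1\le1/\varepsilon$ and $|\eta|_j\to0$. Along a subsequence, $\eta$ and $z$ converge weakly in $H^1$ and strongly in $L^2$, to limits $\bar\eta$ and $\bar z$.

Testing with $I_h\psi$, where $\psi$ is smooth and supported away from $\Sigma^0$, gives $\bar\eta\cdot\nu(t)=0$. By (4.2), $\varphi\to0$ in $L^2(\Gamma^0)$. As $\varphi$ is bounded in $H^1$, its traces tend to zero in $L^2(\Sigma^0)$. By (6.4), $\bar z$ vanishes on $\Sigma^0$.

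Passing to the limit in (5.2) gives $s(X(t);\bar z,\psi)=0$ for all smooth vector fields $\psi$ supported away from $\Sigma^0$. Hence $\bar z=0$. Now (6.5) gives $\|\eta\|_0\to0$, a contradiction. ∎

For surface diffusion, $a_h^j$ does not control constants. For each sheet choose a smooth function $g_i\ge0$, not identically zero, supported in the interior of that sheet. Set
$$\eta_i^j=I_h(g_iN_h^j)\in\mathbb V_h^j,\qquad l_i^j(\psi)=\int_{\Gamma^0}\psi\,\mathbf n_h^j\cdot\eta_i^j .$$
By Lemma 6.1 and Rule 1, $\mathbf n_h\cdot\eta_i$ tracks $g_i\,\mathbf n\cdot N$ in $\|\cdot\|_0$. Hence $l_i^j(1)\ge c$ for small $\varepsilon_0$, and
$$|(l_i^{j+1}-l_i^j)(\psi)|\le C\tau(1+\Lambda_j)\|\psi\|_0\qquad(j<n). \tag{6.6}$$
Poincaré's inequality on each sheet gives
$$\|\psi\|_r^2\le Ca_h^j(\psi,\psi)+C\sum_i|l_i^j(\psi)|^2\qquad\forall\psi\in S_h. \tag{6.7}$$
For $r=0$ this is trivial.

**Lemma 6.4.** *If $h$, $\varepsilon_0$ and $\tau$ are small enough, then (5.3)–(5.4) has a unique solution.*

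*Proof.* The system is square, so let $(v,u)$ solve the homogeneous system. Testing with $\eta=v$ and $\psi=u$ gives $\tau b_h^n(v,v)+a_h^n(u,u)=0$. The second equation and the Cauchy–Schwarz inequality give $|v|_n^2\le Ca_h^n(u,u)$. By Lemma 6.3,
$$c\tau\|v\|_1^2+(1-C\tau)\,a_h^n(u,u)\le0 .$$
So $v=0$ and $a_h^n(u,u)=0$. The first equation with $\eta=\eta_i^n$ gives $l_i^n(u)=0$, and (6.7) yields $u=0$. ∎

### 6.4 Proof of the error bounds

By Lemma 6.4, the functions $v_h^n$, $\varkappa_h^{n+1}$ and $X_h^{n+1}$ exist. With $\dot e^j=(e^{j+1}-e^j)/\tau$, the error equations for $0\le j\le n$ are
$$\int_{\Gamma^0}\dot e^j\,\mathbf n_h^j\cdot\eta-b_h^j(e_v^j,\eta)=R_1^j(\eta)\qquad\forall\eta\in\mathbb V_h^j, \tag{6.8}$$
$$\int_{\Gamma^0}\psi\,\mathbf n_h^j\cdot e_v^j+a_h^j(e^{j+1},\psi)=R_2^j(\psi)\qquad\forall\psi\in\mathbb W_h. \tag{6.9}$$
We abbreviate
$$D_n=\tau\sum_{j=0}^n\|e_v^j\|_1^2,\qquad U_j=\delta+\tau\sum_{q<j}(\Lambda_q+\kappa_q),\qquad L_n=\delta^2+\tau\sum_{j=0}^{n+1}(U_j^2+\kappa_j^2).$$

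*Step 1: position and mean values.* Summing the second bound in (6.3) gives
$$\lambda_j\le CU_j\qquad(j\le n+1). \tag{6.10}$$
Equation (6.8) with $\eta=\eta_i^j$ gives $|l_i^j(\dot e^j)|\le C(\Lambda_j+\kappa_j)$. Since $e^0=0$,
$$l_i^n(e^{n+1})=\tau\sum_{j=0}^nl_i^j(\dot e^j)+\sum_{j=1}^n(l_i^j-l_i^{j-1})(e^j).$$
By (6.6) and $\kappa_j\le1$ for $j\le n$, this is at most $CU_{n+1}$ in modulus. So (6.7) gives
$$\kappa_{n+1}^2\le Ca_h^n(e^{n+1},e^{n+1})+CU_{n+1}^2 . \tag{6.11}$$
Moreover, $U_{j+1}^2-U_j^2\le2\tau(\Lambda_j+\kappa_j)U_{j+1}$, and $\Lambda_j\le\|e_v^j\|_1+CU_j$ by (6.10). Young's inequality yields, for every $\varepsilon>0$,
$$U_{n+1}^2\le\varepsilon D_n+C_\varepsilon L_n . \tag{6.12}$$

*Step 2: energy estimate.* We test (6.9) with $\psi=\dot e^j$ and (6.8) with $\eta=e_v^j$, and subtract. The mixed terms cancel exactly, so
$$b_h^j(e_v^j,e_v^j)+a_h^j(e^{j+1},\dot e^j)=R_2^j(\dot e^j)-R_1^j(e_v^j).$$
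Since $S_h^0\subset\mathbb W_h$, equation (6.9) also gives $|e_v^j|_j\le C(\lambda_j+\kappa_{j+1})$. Lemmas 6.2 and 6.3 and Young's inequality now imply
$$c\|e_v^j\|_1^2+\frac{a_h^j(e^{j+1},e^{j+1})-a_h^j(e^j,e^j)}{2\tau}\le R_2^j(\dot e^j)+C(\lambda_j^2+\kappa_j^2+\kappa_{j+1}^2). \tag{6.13}$$
For $1\le j\le n$, the change of the form is controlled by (6.3) and (6.1):
$$|(a_h^j-a_h^{j-1})(e^j,e^j)|\le C\tau(1+h^{-d/2}\Lambda_{j-1})\kappa_j^2\le C\tau(\kappa_j+\Lambda_{j-1})\kappa_j .$$
The defect is summed by parts. By Lemma 6.2,
$$\tau\sum_{j=0}^nR_2^j(\dot e^j)=R_2^n(e^{n+1})-\sum_{j=1}^n(R_2^j-R_2^{j-1})(e^j)\le C\lambda_n\kappa_{n+1}+C\tau\sum_{j=1}^n\Lambda_{j-1}\kappa_j .$$
We multiply (6.13) by $\tau$, sum over $j$, and use these two bounds together with (6.10). This gives
$$cD_n+\tfrac12a_h^n(e^{n+1},e^{n+1})\le CU_{n+1}\kappa_{n+1}+\varepsilon D_n+C_\varepsilon L_n .$$

*Step 3: conclusion.* We combine the last inequality with (6.11) and absorb $\kappa_{n+1}^2$. Then we insert (6.12) and fix $\varepsilon$ small. The result is
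$$D_n+\kappa_{n+1}^2+U_{n+1}^2\le C\delta^2+C\tau\sum_{j=0}^{n+1}(U_j^2+\kappa_j^2).$$
The same inequality holds for all smaller $n$. For small $\tau$, the discrete Gronwall lemma and (6.10) give
$$D_n^{1/2}+\lambda_{n+1}+\kappa_{n+1}\le C_*\delta , \tag{6.14}$$
where $C_*\ge1$ is independent of $n$, $h$ and $\tau$.

Now fix $\varepsilon_0$ as required above. Since $k>d/2$, we can choose $h_0$ and $c_0$ so small that
$$C_*\delta\le C_*(h^{k-d/2}+c_0)h^{d/2}\le\varepsilon_0h^{d/2}.$$
Then (6.1) holds for $j=0$, and by (6.14) it extends from $n$ to $n+1$. So (6.14) holds up to time $T$. Theorem 5.1 follows from (4.1), the first bound in (6.3), and the smooth dependence of $\nu[Y]$ on $\nabla Y$. ∎

## 7 Scope of the result

As in [DGK, KLL1, KLL2], the existence of a smooth solution is assumed. Smoothness up to $t=0$ requires compatible initial data. Quadruple points, changes of topology and crystalline energies are not covered, and nothing is claimed when (S) fails. We do not claim that the scheme decreases the discrete energy or conserves volume exactly, and we report no numerical experiments.

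## Appendix A. Proof of Lemma 3.3

By density we may take $\eta$ smooth on each sheet. We work on $\Gamma=\Gamma(t)$, whose norms are uniformly equivalent to those of $\Gamma^0$. The symbol $\approx$ denotes equality up to terms bounded by $C\|\eta\|_0\|\eta\|_1$. By the trace inequality, these include $C\|\eta\|^2_{L^2(\Sigma)}$. Put $\varphi=\eta\cdot\nu$, and sum over repeated coordinate indices.

*Step 1: the principal part.* Since $\gamma''(\nu)\nu=0$ and $(\nabla_\Gamma\eta)\nu=\nabla_\Gamma\varphi-A\eta$,
$$b(X,\varkappa;\eta,\eta)\approx\int_\Gamma\gamma''\nabla_\Gamma\varphi\cdot\nabla_\Gamma\varphi+\int_\Gamma\xi\cdot n_2[\eta,\eta].$$
By (2.2),
$$\xi\cdot n_2[\eta,\eta]=\gamma\,(D_j\eta_jD_l\eta_l-D_l\eta_jD_j\eta_l)-2\xi_l\nu_q\,(D_j\eta_jD_l\eta_q-D_l\eta_jD_j\eta_q).$$
Let $g$ be smooth and let $u,y$ be components of $\eta$. On one sheet, (2.1) and the commutator property give
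$$\int_{\Gamma^i}g\,(D_juD_ly-D_luD_jy)\approx\int_{\partial\Gamma^i}g\,u\,(\mu_jD_ly-\mu_lD_jy).$$
The conormal derivative cancels on the right, so only derivatives along $\Sigma$ remain. Hence
$$\int_{\Gamma^i}\xi\cdot n_2[\eta,\eta]\approx\int_{\partial\Gamma^i}\gamma\big[(\eta\cdot\mu)\nabla_\Sigma\cdot\eta-\mu\cdot\partial_{Q\eta}\eta\big]-2(\eta\cdot\mu)\,\nu\cdot\partial_{Q\xi}\eta+2(\xi\cdot\mu)\,\nu\cdot\partial_{Q\eta}\eta .$$
Integration by parts on the closed manifold $\partial\Gamma^i$, together with (2.3), shows that
$$\int\gamma(\eta\cdot\mu)\nabla_\Sigma\cdot\eta\approx-\int\gamma\,\mu\cdot\partial_{Q\eta}\eta,\qquad2\int(\eta\cdot\mu)\,\nu\cdot\partial_{Q\xi}\eta\approx\int o_i\,J\eta\cdot\partial_{Q\xi}\eta .$$
So the contribution of sheet $i$ is
$$-\int_{\partial\Gamma^i}2\big(\gamma\mu-(\xi\cdot\mu)\nu\big)\cdot\partial_{Q\eta}\eta+o_i\,J\eta\cdot\partial_{Q\xi}\eta .$$
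On summing over the sheets, the first term vanishes by (3.1). With $w=(w_1,w_2)=(\eta\cdot\mu^1,\eta\cdot\nu^1)$ we obtain
$$b(X,\varkappa;\eta,\eta)\approx\mathcal Q(\varphi):=\int_\Gamma\gamma''\nabla_\Gamma\varphi\cdot\nabla_\Gamma\varphi-\int_\Sigma(w_1\partial_\Xi w_2-w_2\partial_\Xi w_1).$$
Here $\varphi^i=w\cdot\nu^i$ on $\Sigma$, with $\nu^i$ expressed in the frame $(\mu^1,\nu^1)$. The sheets are transversal, so $w$ is determined by $\varphi$, and $\|w\|_{H^{1/2}(\Sigma)}\le C\|\varphi\|_1$. For $d=1$ the junction term is absent and the lemma follows. Let $d\ge2$.

*Step 2: constant coefficients.* Consider three half-spaces with coordinates $(y,s)\in\mathbb R^{d-1}\times(-\infty,0)$, with all coefficients frozen. Take the Fourier transform in $y$, with dual variable $\zeta$. On one sheet put $p=\mu\cdot\gamma''\mu$ and $q=\mu\cdot\gamma''\zeta$. The transformed bulk integrand is
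$$p\,\Big|\partial_s\hat\varphi+\mathrm i\frac qp\hat\varphi\Big|^2+\frac{\rho(\zeta)^2}{p}|\hat\varphi|^2\ \ge\ \rho(\zeta)\,\partial_s|\hat\varphi|^2 .$$
Thus the bulk term is at least
$$\int\sum_i\rho_i(\zeta)|\hat\varphi^i(\zeta,0)|^2\,d\zeta=\int\mathsf S(\zeta)\hat w\cdot\overline{\hat w}\,d\zeta,\qquad\mathsf S(\zeta)=\sum_i\rho_i(\zeta)\,\nu^i\otimes\nu^i. \tag{A.1}$$
By the Cauchy–Binet formula, $\det\mathsf S(\zeta)$ is the right-hand side of (S).

The junction term has a Hermitian symbol with zero diagonal and off-diagonal entries $\pm\mathrm i\,\Xi\cdot\zeta$. Adding this symbol to $(1-\vartheta)\mathsf S$ gives a matrix with positive trace and determinant
$$(1-\vartheta)^2\det\mathsf S(\zeta)-(\Xi\cdot\zeta)^2 .$$
By (S), homogeneity and compactness, this is nonnegative for some $\vartheta\in(0,1)$ independent of the point and of $t$. So the frozen form is at least $\vartheta$ times its bulk term.

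*Step 3: localization.* Take a partition of unity $\sum_\iota\chi_\iota^2=1$ with small supports, smooth on each sheet and single-valued on $\Sigma$. Then $\mathcal Q(\varphi)\approx\sum_\iota\mathcal Q(\chi_\iota\varphi)$. For supports away from $\Sigma$, strong convexity of $\gamma$ suffices.

Near $x_0\in\Sigma$, use coordinates $y$ on $\Sigma$ that are isometric at $x_0$, and let $-s$ be the distance to $\Sigma$ within each sheet. Let $\varepsilon$ bound the oscillation of all coefficients on the patch. Freezing them changes the bulk term by at most $C\varepsilon\|\varphi\|_1^2$.

For smooth $g$ we have
$$\|gw\|_{H^{1/2}}\le C\|g\|_{L^\infty}\|w\|_{H^{1/2}}+C_g\|w\|_{L^2},$$
and $\partial_y$ is bounded from $H^{1/2}$ to $H^{-1/2}$. Hence freezing the junction term costs at most $C\varepsilon\|\varphi\|_1^2+C_\varepsilon\|\varphi\|_{L^2(\Sigma)}^2$. The same bound covers the replacement of the traces $\varphi^i$ by $w\cdot\nu^i(x_0)$ in (A.1).

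Choose $\varepsilon$ small compared with $\vartheta$, apply Step 2 on each patch, and sum. This gives
$$\mathcal Q(\varphi)\ge c\|\varphi\|_1^2-C\|\eta\|_0\|\eta\|_1,$$
uniformly in $t$. ∎

## References

[Ag] S. Agmon, The coerciveness problem for integro-differential forms, *J. Analyse Math.* 6 (1958).

[BGN] J. W. Barrett, H. Garcke, R. Nürnberg, Parametric approximation of surface clusters driven by isotropic and anisotropic surface energies, *Interfaces Free Bound.* 12 (2010).

[BGNZ] W. Bao, H. Garcke, R. Nürnberg, Q. Zhao, A structure-preserving finite element approximation of surface diffusion for curve networks and surface clusters, arXiv:2202.06775.

[Br] K. A. Brakke, The Surface Evolver, *Experiment. Math.* 1 (1992).

[BR] L. Bronsard, F. Reitich, On three-phase boundary motion and the singular limit of a vector-valued Ginzburg–Landau equation, *Arch. Ration. Mech. Anal.* 124 (1993).

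[DeGK] D. Depner, H. Garcke, Y. Kohsaka, Mean curvature flow with triple junctions in higher space dimensions, *Arch. Ration. Mech. Anal.* 211 (2014).

[DGK] K. Deckelnick, H. Garcke, B. Kovács, Error estimates for a surface finite element method for anisotropic mean curvature flow, arXiv:2508.01078.

[DS] K. Deckelnick, V. Styles, Error analysis of a finite element scheme for parametric mean curvature flow based on the DeTurck trick, arXiv:2605.21445.

[Dz] G. Dziuk, Computational parametric Willmore flow, *Numer. Math.* 111 (2008).

[GG] H. Garcke, M. Gößwein, On the surface diffusion flow with triple junctions in higher space dimensions, arXiv:1907.11682.

[GN] H. Garcke, A. Novick-Cohen, A singular limit for a system of degenerate Cahn–Hilliard equations, *Adv. Differential Equations* 5 (2000).

[HC] D. W. Hoffman, J. W. Cahn, A vector thermodynamics for anisotropic surfaces I, *Surf. Sci.* 31 (1972).

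[HL] J. Hu, B. Li, Evolving finite element methods with an artificial tangential velocity for mean curvature flow and Willmore flow, *Numer. Math.* 152 (2022).

[HLT] T. Huang, B. Li, R. Tang, A convergent finite element method with minimal deformation rate for mean curvature flow, arXiv:2602.14405.

[Hu] G. Huisken, Flow by mean curvature of convex surfaces into spheres, *J. Differential Geom.* 20 (1984).

[IMP] B. S. Ivaniszyn, P. Morin, M. S. Pauletti, A convergent algorithm for mean curvature flow of surfaces with Dirichlet boundary conditions, arXiv:2504.18734.

[KLL1] B. Kovács, B. Li, C. Lubich, A convergent evolving finite element algorithm for mean curvature flow of closed surfaces, *Numer. Math.* 143 (2019).

[KLL2] B. Kovács, B. Li, C. Lubich, A convergent evolving finite element algorithm for Willmore flow of closed surfaces, *Numer. Math.* 149 (2021).

[KNP] H. Kröner, M. Novaga, P. Pozzi, Anisotropic curvature flow of immersed networks, *Milan J. Math.* 89 (2021).

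[Li] Y. Li, Convergence of isoparametric BGN methods for mean curvature flow of closed surfaces with high-order finite elements, arXiv:2610.08972.

[LT] B. Li, R. Tang, Dynamic Ritz projection of mean curvature flow and optimal $L^2$ convergence of parametric FEM, arXiv:2609.23361.

[PS] P. Pozzi, B. Stinner, A converging finite element scheme for motion by curvature of a network with a triple junction, arXiv:1911.09636.

[SZ] L. R. Scott, S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, *Math. Comp.* 54 (1990).
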